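# Roots of gerbe holonomy for finite symmetry groups and the time reversal on $U(N)$

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Gawędzki constructed a distinguished square root of bundle gerbe holonomy for involutions whose fixed-point set is connected and simply connected. We replace this hypothesis by a necessary and sufficient condition that applies to every action of every finite group, and we classify the resulting amplitudes. For involutions, we find the exact criterion in all dimensions. For the basic gerbe on $U(N)$ with fermionic time reversal, we show that the restriction to hyperelliptic surfaces cannot be removed without losing diffeomorphism invariance.

## I. INTRODUCTION

A bundle gerbe $\mathcal G$ with curvature $H$ on a manifold $M$ turns the Wess-Zumino (WZ) amplitude of a field $\phi:\Sigma\to M$ into a holonomy $Hol_{\mathcal G}(\phi)$ [11, 15, 22]. Suppose that a finite group $\Gamma$ acts on the surface $\Sigma$ and on $M$, and that $\phi$ is equivariant. Formally, the WZ action is then $|\Gamma|$ times the contribution of a fundamental domain, so one expects a preferred root of order $|\Gamma|$ of the amplitude. The difficulty comes from the points with nontrivial stabilizers.

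For $\Gamma=\mathbb Z_2$, such a root was introduced in [3] to describe invariants of time-reversal-symmetric crystals. Gawędzki [9, 10] constructed it for an equivariant gerbe, assuming that the fixed-point set $M'\subset M$ is connected and simply connected. He showed that it obeys Witten's homotopic formula with half of the usual action, and he derived a $3d$-index from it. Relations of WZ amplitudes to the Fu-Kane-Mele invariant were also developed in [5, 14].

Here we determine exactly when a root obeying the homotopic formula exists. An equivariant gerbe gives a flat line bundle $N_g$ over the fixed-point set of each $g\in\Gamma$. These bundles may be conjugated and multiplied. We prove that *a root exists if and only if they have flat, conjugation-invariant unit sections $s_g$ such that*
$$s_{g_1}s_{g_2}s_{g_3}=1\quad\text{whenever}\quad g_1g_2g_3=1,\qquad \frac1{n_1}+\frac1{n_2}+\frac1{n_3}>1,$$
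where $n_j$ is the order of $g_j$. Nothing is assumed about $\Gamma$, $M$ or the action. Every root comes from such sections by a local formula. For an involution, the condition is the vanishing of one class in $H^1(M',\mathbb Z_2)$.

Two lines of earlier work are close to this result. The bundles $N_g$ form an inner local system in the sense of Ruan. Lupercio and Uribe [13] obtained it from a gerbe, and Pan, Ruan and Yin [16] used it for holonomy along orbifold surfaces. The quantity (4.1) below is a version of their construction. What we add is its behavior on singular 3-manifolds, the criterion and the classification.

Second, when $M$ is a point, the problem amounts to deciding which free actions on surfaces extend to arbitrary actions on oriented 3-manifolds. Samperton [20] showed that the Bogomolov multiplier is the obstruction if $\Gamma$ contains no non-cyclic rotation group. The same answer is asserted in [1] for all finite groups. Example 2 shows that in the oriented category this assertion needs a correction, because the condition on triples cannot be omitted. We make no use of [1].

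Secs. II and III collect facts on equivariant gerbes and group actions. The main theorem is stated in Sec. IV and proved in Secs. V and VI. Sec. VII discusses special cases. Sec. VIII gives the exact criterion for involutions in any dimension, and Sec. IX extends the $3d$-index. Sec. X treats the basic gerbe on $U(N)$, which is not equivariant under fermionic time reversal. We do not settle the case of groups other than $\mathbb Z_2$ in dimensions above two.

## II. EQUIVARIANT GERBES

Manifolds and maps are smooth. Line bundles carry a hermitian metric and a unitary connection, and isomorphisms preserve both. The curvature $F$ is normalized so that the holonomy along the boundary of a surface $S$ is $e^{i\int_SF}$. We write $M^g$ for the fixed-point set of $g$, $\Gamma_x$ for the stabilizer of $x$, and $M_\Gamma=(M\times E\Gamma)/\Gamma$ for the Borel construction. Its cohomology is $H^*_\Gamma(M)$.

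**Definition 1.** An equivariant gerbe $\widetilde{\mathcal G}$ over $M$ consists of:

- a surjective submersion $\pi:Y\to M$ and a real 2-form $B$ on $Y$;
- for each $g\in\Gamma$, a line bundle $\mathcal K^g$ over $\{(y,y')\mid\pi(y)=g\pi(y')\}$ with curvature $p_2^*B-p_1^*B$;
- an associative product, given by isomorphisms $\mathcal K^g_{y,y'}\otimes\mathcal K^{g'}_{y',y''}\to\mathcal K^{gg'}_{y,y''}$.

The part with $g=1$ is an ordinary gerbe $\mathcal G$. Its curvature $H$, defined by $dB=\pi^*H$, is invariant. For $\Gamma=\mathbb Z_2$, the two bundles are those called $\mathcal L$ and $\mathcal K$ in [10].

Let $\pi(y)=x\in M^g$. Conjugation by a unit vector of $\mathcal K^k_{y',y}$ maps $\mathcal K^g_{y,y}$ to $\mathcal K^{kgk^{-1}}_{y',y'}$, and it does not depend on that vector. Taking $k=1$, we see that the lines $\mathcal K^g_{y,y}$ descend to a line bundle $N_g$ over $M^g$. It is flat, because $p_2^*B-p_1^*B$ vanishes on the diagonal. We obtain conjugations and products
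$$k\,\cdot\,:N_{g,x}\to N_{kgk^{-1},kx},\qquad N_{g,x}\otimes N_{g',x}\to N_{gg',x},$$
which are compatible with each other and with parallel transport. The bundle $N_1$ is canonically trivial. The unit vectors of the lines $N_{g,x}$, $g\in\Gamma_x$, form a central extension $\widehat\Gamma_x$ of $\Gamma_x$ by $U(1)$.

Let $\phi:X\to M$ be equivariant. A *trivialization* of $\phi^*\widetilde{\mathcal G}$ is a line bundle $\mathcal E$ over $\{(p,y)\mid\phi(p)=\pi(y)\}$, with isomorphisms
$$\mathcal K^g_{y,y'}\otimes\mathcal E_{p,y'}\to\mathcal E_{gp,y}\tag{2.1}$$
compatible with the product. Comparing curvatures in (2.1) shows that $B+F_{\mathcal E}$ descends to an invariant 2-form $\omega$ on $X$ with $d\omega=\phi^*H$.

If $gp=p$, exactly one vector $\tau_g(p)\in N_{g,\phi(p)}$ acts as the identity on $\mathcal E_{p,y}$. It is parallel along $X^g$, and
$$\tau_g(p)\tau_{g'}(p)=\tau_{gg'}(p),\qquad k\cdot\tau_g(p)=\tau_{kgk^{-1}}(kp).\tag{2.2}$$
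Any other trivialization has the form $\mathcal E\otimes L$, where $L$ is an equivariant line bundle over $X$. If $g$ acts on $L_p$ by the phase $\chi_L(g,p)$, this change replaces
$$\omega\ \text{ by }\ \omega+F_L,\qquad\tau_g(p)\ \text{ by }\ \chi_L(g,p)^{-1}\tau_g(p).\tag{2.3}$$

We use two consequences of the classification of equivariant gerbes by equivariant differential cohomology [12, 17].

**(F1)** The gerbe $\phi^*\widetilde{\mathcal G}$ has a class in $H^3_\Gamma(X,\mathbb Z)$, natural under pullbacks, which vanishes exactly when a trivialization exists.

**(F2)** An invariant closed 3-form is the curvature of an equivariant gerbe exactly when its periods on $H_3(M_\Gamma)$ lie in $2\pi\mathbb Z$. The isomorphism classes of such gerbes form a torsor over $\mathrm{Hom}(H_2(M_\Gamma),U(1))$. This group acts by multiplying the holonomy along surfaces in $M_\Gamma$.

## III. SURFACES AND 3-MANIFOLDS WITH A FINITE GROUP ACTION

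By a *$\Gamma$-manifold* we mean a compact oriented manifold with an orientation-preserving action that is free on a dense subset. A *$\Gamma$-surface* is a closed two-dimensional $\Gamma$-manifold. Oriented bordism equals homology in degrees $k\le3$. Hence, in these degrees, $H_k(M_\Gamma)$ is the bordism group of free $\Gamma$-manifolds mapped equivariantly to $M$.

A $\Gamma$-surface has finitely many non-free points $v$. The stabilizer of $v$ is cyclic, of order $n_v$ say. We denote by $g_v$ its generator that rotates the tangent plane by $+2\pi/n_v$.

In dimension three, the stabilizers act as finite subgroups of $SO(3)$. The non-free points form a graph transverse to the boundary. Its interior branching points are the points with non-cyclic stabilizer.

A triple $(g_1,g_2,g_3)$ of group elements with orders $n_j$ is called *spherical* if $g_1g_2g_3=1$ and $\sum_j1/n_j>1$. This includes all triples $(g,g^{-1},1)$.

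**Lemma 1.** Let $G\ne1$ be a finite subgroup of $SO(3)$.

1. Representatives $v$ of the non-free orbits in $S^2$ may be chosen so that the $g_v$, completed by $1$ if $G$ is cyclic, form a spherical triple. Conversely, every spherical triple other than $(1,1,1)$ arises in this way from an embedding into $SO(3)$ of the group that it generates.
2. A central extension of $G$ by $U(1)$ splits if commuting elements have commuting lifts.

**Proof.** The cyclic case is clear. The non-cyclic groups are the triangle groups $\langle g_1,g_2,g_3\mid g_j^{n_j},\,g_1g_2g_3\rangle$ with $n_j\geq2$ and $\sum1/n_j>1$. Their generators are the positive rotations by $2\pi/n_j$ about the vertices of a spherical triangle with angles $\pi/n_j$. Every element is conjugate to a power of some $g_j$, so no proper quotient preserves all three orders. This proves the first statement.

By Schur's classical computation, $H^2(G,U(1))$ vanishes for cyclic groups and for dihedral groups of order $2n$ with $n$ odd. In the remaining cases it equals $\mathbb Z_2$, generated by the class of the preimage of $G$ in $SU(2)$. In those cases $G$ contains half-turns about two perpendicular axes. They commute, but their lifts to $SU(2)$ anticommute. $\square$

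We say that a three-dimensional $\Gamma$-manifold is of *arc type* if it has no closed component and its non-free set is a disjoint union of arcs. The subgroup preserving such an arc fixes one of its points. It therefore consists of rotations about the arc and fixes the arc pointwise.

**Lemma 2.** If $X$ is a $\Gamma$-surface or is of arc type, then $\phi^*\widetilde{\mathcal G}$ has a trivialization for every equivariant $\phi:X\to M$.

**Proof.** Let $S$ be the non-free set. The group $H^3_\Gamma(S,\mathbb Z)$ is a sum of groups $H^3(\mathbb Z_n,\mathbb Z)=0$. The action is free outside $S$ and $\dim S\le1$, so
$$H^3_\Gamma(X,S;\mathbb Z)=H^3(X/\Gamma,S/\Gamma;\mathbb Z)=H^3(X/\Gamma,\mathbb Z).$$
The last group vanishes, because $X/\Gamma$ is a surface or a topological 3-manifold without closed components. Hence $H^3_\Gamma(X,\mathbb Z)=0$, and (F1) applies. $\square$

## IV. ROOTS OF GERBE HOLONOMY

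Let $\phi$ be an equivariant map from a $\Gamma$-surface $\Sigma$ to $M$. Choose a trivialization of $\phi^*\widetilde{\mathcal G}$. Choose also a *marking*, that is, one point $v$ in each non-free orbit. Set
$$\mathcal H(\phi)=\exp\Big(\frac{i}{|\Gamma|}\int_\Sigma\omega\Big)\bigotimes_v\tau_{g_v}(v)\ \in\ \bigotimes_vN_{g_v,\phi(v)}.\tag{4.1}$$

**Proposition 1.** The unit vector $\mathcal H(\phi)$ does not depend on the trivialization.

**Proof.** By (2.3), we need the identity
$$\exp\Big(\frac{i}{|\Gamma|}\int_\Sigma F_L\Big)=\prod_v\chi_L(g_v,v)\tag{4.2}$$
for equivariant line bundles $L$. Remove small invariant discs around the non-free points. The bundle $L$ descends to the quotient of the remainder, and there $e^{i\int F_L}$ is the product of the boundary holonomies. The boundary circle at $v$ lifts to a clockwise arc from a point $p$ to $g_v^{-1}p$. Its holonomy is the transport along this arc followed by the action of $g_v$. As the discs shrink, this tends to $\chi_L(g_v,v)$. $\blacksquare$

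The ordinary holonomy is $Hol_{\mathcal G}(\phi)=e^{i\int_\Sigma\omega}$. If the action on $\Sigma$ is free, $\mathcal H(\phi)$ is a phase, namely the holonomy of the gerbe induced on $\Sigma/\Gamma$.

There is also a local formula. Take a fine invariant triangulation whose vertices include the non-free points. Select one triangle $c$ and one edge $b$ in each orbit, together with lifts $y_c,y_b$ of $\phi$ to $Y$. Each side of $c$ is uniquely of the form $gb$. Then
$$\mathcal H(\phi)=e^{\,i\sum_c\int_cy_c^*B}\bigotimes_{gb\subset c}hol_{\mathcal K^g}(y_c\circ g,\,y_b).\tag{4.3}$$
Here $hol$ is parallel transport in the direction of $\partial c$, viewed as an element of the final fiber tensored with the dual of the initial one. The fibers are multiplied counterclockwise around each vertex of $\Sigma/\Gamma$. Their product is $N_{g_v,\phi(v)}$ at a non-free vertex and $\mathbb C$ at a free one.

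To verify (4.3), write $e^{i\int_c\omega}=e^{i\int_cy_c^*B}\,hol_{\mathcal E}(y_c|_{\partial c})$. By (2.1), the transport in $\mathcal E$ along the side $gb$ equals $hol_{\mathcal K^g}(y_c\circ g,y_b)\otimes hol_{\mathcal E}(y_b)$. The last factors cancel in pairs. Thus the right hand side of (4.3) becomes $\prod_ce^{i\int_c\omega}$ when each $\tau_{g_v}(v)$ is sent to $1$, as (4.1) requires. For $\Gamma=\mathbb Z_2$, (4.3) is the expression of [10].

We now say what is asked of a root.

**Definition 2.** A *reduced amplitude* for $H$ assigns a phase $\mathcal A(\phi)$ to every equivariant map from a $\Gamma$-surface to $M$. It is invariant under orientation-preserving equivariant diffeomorphisms and multiplicative under disjoint unions. It obeys the homotopic formula
$$\mathcal A(\psi|_{\partial\mathcal T})=\exp\Big(\frac{i}{|\Gamma|}\int_{\mathcal T}\psi^*H\Big)\tag{4.4}$$
for every equivariant map $\psi$ from a three-dimensional $\Gamma$-manifold $\mathcal T$ to $M$.

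The amplitude *belongs to* $\widetilde{\mathcal G}$ if $\mathcal A=\mathcal H$ on free $\Gamma$-surfaces. It is a *root of the holonomy* of $\widetilde{\mathcal G}$ if, in addition, $\mathcal A^{|\Gamma|}=Hol_{\mathcal G}$.

Applying (4.4) to a cylinder shows that reversing the orientation inverts $\mathcal A$. The next statement shows that nothing is lost by starting from an equivariant gerbe.

**Proposition 2.** Every reduced amplitude for an invariant closed 3-form $H$ belongs to an equivariant gerbe with curvature $H$, which is unique up to isomorphism.

**Proof.** Formula (4.4) for closed free 3-manifolds says that the periods of $H$ on $H_3(M_\Gamma)$ lie in $2\pi\mathbb Z$. By (F2), some equivariant gerbe has curvature $H$. Its holonomy $\mathcal H$ obeys (4.4) for free $\mathcal T$, so $\mathcal A/\mathcal H$ is a character of $H_2(M_\Gamma)$. By (F2) again, exactly one isomorphism class makes this character trivial. $\blacksquare$

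**Definition 3.** An *admissible section* is a family of flat unit sections $s_g$ of the bundles $N_g$, with $s_1=1$, such that
$$k\cdot s_g(x)=s_{kgk^{-1}}(kx),\qquad s_{g_1}(x)\,s_{g_2}(x)\,s_{g_3}(x)=1\tag{4.5}$$
for all $k\in\Gamma$ and all spherical triples in $\Gamma_x$.

In particular, $s_{g^{-1}}=s_g^{-1}$. For admissible $s$ we put
$$\mathcal A_s(\phi)=\frac{\mathcal H(\phi)}{\bigotimes_vs_{g_v}(\phi(v))}=\exp\Big(\frac{i}{|\Gamma|}\int_\Sigma\omega\Big)\prod_v\frac{\tau_{g_v}(v)}{s_{g_v}(\phi(v))}.\tag{4.6}$$
By conjugation invariance, this phase does not depend on the marking.

**Theorem.** Let a finite group $\Gamma$ act on a manifold $M$, and let $\widetilde{\mathcal G}$ be an equivariant gerbe.

1. The following are equivalent: the holonomy of $\widetilde{\mathcal G}$ has a root; some reduced amplitude belongs to $\widetilde{\mathcal G}$; an admissible section exists.
2. The reduced amplitudes that belong to $\widetilde{\mathcal G}$ are exactly the $\mathcal A_s$.
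3. One has $\mathcal A_s=\mathcal A_{s'}$ if and only if $s'_g(x)=\chi_L(g,x)\,s_g(x)$ for some flat equivariant line bundle $L$ over $M$.

## V. HOMOTOPIC FORMULA

**Proposition 3.** For admissible $s$, $\mathcal A_s$ is a reduced amplitude that belongs to $\widetilde{\mathcal G}$.

**Proof.** Only (4.4) needs an argument. Suppose first that $\psi^*\widetilde{\mathcal G}$ has a trivialization over all of $\mathcal T$. The phase $\lambda(g,p)=\tau_g(p)/s_g(\psi(p))$ is locally constant on $\mathcal T^g$, and $\lambda(g^{-1},p)=\lambda(g,p)^{-1}$. By Stokes' theorem, (4.4) is equivalent to
$$\prod_{v}\lambda(g_v,v)=1,\tag{5.1}$$
where $v$ runs over a marking of $\partial\mathcal T$.

1\. Let $\mathcal T$ be of arc type. A trivialization exists by Lemma 2. Mark the two ends of one arc in each orbit of arcs. The outward normals at the two ends point in opposite directions along the arc, so the two generators $g_v$ are mutually inverse. Their contributions to (5.1) cancel.

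2\. Let $\mathcal T=\Gamma\times_GD^3$, where the subgroup $G$ acts faithfully by rotations, and let $x=\psi(0)$. If $g,k\in G$ commute, then $k\cdot s_g(x)=s_g(x)$, so their lifts to $\widehat\Gamma_x$ commute. By Lemma 1, the extension splits over $G$. A splitting trivializes the gerbe over the orbit of the center. Since $\mathcal T$ deformation retracts equivariantly onto that orbit, (F1) gives a trivialization over $\mathcal T$.

Choose the marking as in Lemma 1. Each radius ending at $v$ is fixed by $g_v$, so $\lambda(g_v,v)=\lambda(g_v,0)$. Both $\tau(0)$ and $s(x)$ have product $1$ on the spherical triple, by (2.2) and (4.5). This gives (5.1).

3\. For general $\mathcal T$, remove an invariant family of small disjoint balls from the interior. Center them at all points with non-cyclic stabilizer, at some point of each circle component of the non-free set, and at some point of each closed component. The remainder is of arc type.

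Multiply the identities (4.4) for the remainder and for the balls. Each new sphere occurs with both orientations. Reversing the orientation changes the sign of $\int\omega$ and inverts each $g_v$, so it inverts (4.6). The contributions of the spheres therefore cancel. $\blacksquare$

Since $\tau_{g_v}^{n_v}=1$, formula (4.6) gives $\mathcal A_s^{|\Gamma|}=Hol_{\mathcal G}$ provided that $s_g^n=1$ for each $g$ of order $n$. This normalization can always be reached.

**Lemma 3.** If an admissible section exists, then there is one with $s_g^n=1$ for every $g$ of order $n$.

**Proof.** Call two pairs $(g,x)$ with $x\in M^g$ equivalent if they are related by conjugation and by moving $x$ along a path in $M^g$. The phase $t(g,x)=s_g(x)^n$ is constant on equivalence classes, and $t(g^{-1},x)=t(g,x)^{-1}$.

1\. *If $n$ is even and $(g,x)$ is equivalent to $(g^{-1},x)$, then $t(g,x)=1$.* The transport and conjugation that realize the equivalence send $s_g(x)$ to $s_g(x)^{-1}$. Hence they send $s_g(x)^{n/2}$ to $s_g(x)^{-n/2}$. They also fix $s_{g^{n/2}}(x)$, so they act trivially on the line $N_{g^{n/2},x}$. Thus $s_g(x)^{n/2}=s_g(x)^{-n/2}$.

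2\. *If $g$ is conjugate to $g^{-1}$ in a subgroup $G\subset\Gamma_x$ that embeds into $SO(3)$, then $t(g,x)=1$.* By step 1, we may assume that $n>1$ is odd. Then $g$ is inverted by a half-turn $a\in G$, and $ag$ is conjugate to $a$ in $G$.

As in the preceding proof, there is a splitting $\sigma$ over $G$. Write $s_h(x)=\mu(h)\sigma(h)$. The function $\mu$ is a class function on $G$, and $\mu(a)^2=1$. The spherical triple $(a,ag,g^{-1})$ gives $\mu(g)=1$. Hence $t(g,x)=1$.

3\. Choose a phase $\lambda$, constant on equivalence classes, such that
$$\lambda^n=t,\qquad\lambda(g^{-1},x)=\lambda(g,x)^{-1},\qquad\lambda=1\ \text{ wherever }\ t=1.$$
On a class equal to its own inverse we have $t=\pm1$, and step 1 shows that $\lambda=t$ will do. On the other classes we choose $\lambda$ for one member of each inverse pair.

In a non-cyclic finite rotation group, every element is conjugate to its inverse, apart from the elements of order three in the tetrahedral group. In a tetrahedral triple, each of the two elements of order three is conjugate to the inverse of the other. Together with step 2, this gives $\prod_j\lambda(g_j,x)=1$ on every spherical triple. So $s/\lambda$ is admissible and normalized. $\square$

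## VI. NECESSITY AND CLASSIFICATION

**Proposition 4.** Every reduced amplitude $\mathcal A$ that belongs to $\widetilde{\mathcal G}$ equals $\mathcal A_s$ for some admissible $s$.

**Proof.** Let $Q$ be the abelian group generated by $U(1)$ and by symbols $[e]$ for the unit vectors $e\in N_{g,x}$, $g\ne1$, subject to $[\lambda e]=\lambda[e]$. It is an extension by $U(1)$ of the free abelian group on the pairs $(g,x)$. For a marked surface, $\mathcal H(\phi)$ defines an element of $Q$.

1\. We claim that
$$\mathcal H(\phi_1)=\lambda\,\mathcal H(\phi_2)\ \text{ in }Q\quad\Longrightarrow\quad\mathcal A(\phi_1)=\lambda\,\mathcal A(\phi_2).\tag{6.1}$$
The hypothesis implies that the marked points of $\Sigma_1$ and $\Sigma_2$ can be matched so that matched points have the same data $(g_j,x_j)$.

Take $(\Sigma_1\sqcup-\Sigma_2)\times[0,1]$. Along the interval, deform the maps equivariantly until they are constant near the non-free points, keeping the images of these points fixed. At the far end, join the orbits of matched points by handles $\Gamma\times_{\langle g_j\rangle}(D^2\times[0,1])$, mapped by $[k,p]\mapsto kx_j$. The element $g_j$ rotates $\Sigma_1$ and $-\Sigma_2$ in opposite senses, so the handles respect the orientation.

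After rounding corners we obtain $\psi:\mathcal T\to M$, with $\mathcal T$ of arc type and $\partial\mathcal T=\Sigma_1\sqcup-\Sigma_2\sqcup\Sigma_3$. The action on $\Sigma_3$ is free. Put $\phi_3=\psi|_{\Sigma_3}$, and trivialize the gerbe over $\mathcal T$. Since $\psi$ is constant on each arc, the vectors $\tau_{g_j}$ at matched points coincide. Stokes' theorem and (4.4) give
$$\lambda\,\mathcal H(\phi_3)=\exp\Big(\frac{i}{|\Gamma|}\int_{\mathcal T}\psi^*H\Big)=\frac{\mathcal A(\phi_1)}{\mathcal A(\phi_2)}\,\mathcal A(\phi_3).$$
As $\mathcal H(\phi_3)=\mathcal A(\phi_3)$, this proves (6.1).

2\. By (6.1) and multiplicativity, the rules $f(\lambda)=\lambda$ and $f(\mathcal H(\phi))=\mathcal A(\phi)$ define a homomorphism from a subgroup of $Q$ to $U(1)$. Since $U(1)$ is divisible, $f$ extends to $Q$. Put $s_1=1$. For $g\neq1$, let $s_g(x)$ be the unique unit vector with $f([s_g(x)])=1$. Then $\mathcal A$ is given by (4.6) for every marking. It remains to show that $s$ is admissible.

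3\. Let $\gamma$ be a path in $M^g$ from $x$ to $x'$. Let $g$ act on $D^3$ as the rotation by $2\pi/n$ about the vertical axis, where $n$ is its order. Map $D^3$ to $M$ by composing the height function with $\gamma$, so that the north pole goes to $x$. Extend this map to $\Gamma\times_{\langle g\rangle}D^3$, which is of arc type.

Here $\psi^*H=0$, so on the boundary $\mathcal A=1$ and $\int\omega=0$. Mark the north pole and the translate of the south pole by $k\in\Gamma$. Write $P_\gamma$ for parallel transport and $e$ for the value of $\tau_g$ at the north pole. By (2.2) and (4.1),
$$f\big([e]\,[(k\cdot P_\gamma e)^{-1}]\big)=1.$$
This identity is unchanged if $e$ is multiplied by a phase. Taking $e=s_g(x)$, we find
$$(k\cdot P_\gamma s_g(x))^{-1}=s_{kg^{-1}k^{-1}}(kx').$$
For constant $\gamma$ and $k=1$, this says that $s_{g^{-1}}=s_g^{-1}$. The general case then says that $s$ is flat and conjugation-invariant.

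4\. Let a spherical triple of nontrivial elements generate $G\subset\Gamma_x$. Realize it by rotations as in Lemma 1, and map $\Gamma\times_GD^3$ to $M$ by $[k,p]\mapsto kx$. Step 2 of the proof of Proposition 3 produced a trivialization using only the conjugation invariance of $s$, so one exists here too. On the boundary, $\mathcal A=1$ and $\int\omega=0$. Formula (4.6) gives $\prod_j\tau_{g_j}(0)/s_{g_j}(x)=1$. Since $\tau_{g_1}\tau_{g_2}\tau_{g_3}=1$, we get $s_{g_1}s_{g_2}s_{g_3}=1$. $\blacksquare$

**Proof of the Theorem.** Statements 1 and 2 follow from Propositions 3 and 4 and Lemma 3.

For statement 3, put $\lambda=s'/s$. The equality $\mathcal A_s=\mathcal A_{s'}$ means that $\prod_v\lambda(g_v,\phi(v))=1$ for all $\phi$. If $\lambda=\chi_L$ with $L$ flat, this follows from (4.2).

Conversely, assume the equality. Let $\ell(g,x)\in H_1(M_\Gamma)$ be the class of the boundary of $\Gamma\times_{\langle g\rangle}D^2$, mapped to the orbit of $x$. If $\sum_j\ell(g_j,x_j)=0$, these curves bound a free surface over $M$. Gluing in the discs gives a $\Gamma$-surface with data $(g_j,x_j)$, so $\prod_j\lambda(g_j,x_j)=1$.

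Both $\ell$ and $\lambda$ are inverted when $g$ is. Hence $\lambda$ defines a character of the subgroup generated by the classes $\ell(g,x)$. Extend $\lambda^{-1}$ to a character of $H_1(M_\Gamma)$. It is the holonomy of a flat equivariant line bundle $L$. The holonomy of $L$ along $\ell(g,x)$ is $\chi_L(g,x)^{-1}$, so $\lambda=\chi_L$. $\blacksquare$

## VII. SPECIAL CASES

Let $\Gamma=\mathbb Z_2$ be generated by an involution $\Theta$ with fixed-point set $M'$. The product trivializes $N_\Theta^{2}$, so the holonomy of $N_\Theta$ is a class $w\in H^1(M',\mathbb Z_2)$.

**Corollary 1.** The holonomy of a $\mathbb Z_2$-equivariant gerbe has a square root if and only if $w=0$. Every reduced amplitude that belongs to the gerbe is a square root. If $M'$ is connected, there is at most one.

**Proof.** Every spherical triple contains $1$, and conjugation acts trivially on $N_\Theta$. An admissible section is therefore a flat section of $N_\Theta$ with square $1$. It exists exactly when $w=0$, and it is already normalized. For connected $M'$, it is unique up to a sign. This sign is $\chi_L$ for the trivial bundle with the sign action. $\square$

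For connected and simply connected $M'$, formulae (4.3) and (4.6) reproduce the square root of [10].

**Example 1.** Let $M=SU(2)$, with $\Theta$ the complex conjugation and $\int_MH=2\pi$. The identity map of $\mathcal T=M$ violates (4.4). Hence $w\neq0$ for every equivariant gerbe with this curvature.

**Corollary 2.** Suppose that no stabilizer contains two distinct elements of order two. This holds if $\Gamma$ is cyclic or has odd order. Then a root exists if and only if the $N_g$ have flat, conjugation-invariant unit sections.

**Proof.** Non-cyclic rotation groups contain two distinct half-turns. So every spherical triple in a stabilizer contains $1$, and we only need to arrange that $s_{g^{-1}}=s_g^{-1}$. The phase $s_gs_{g^{-1}}$ is constant on the equivalence classes used in Lemma 3 and is symmetric under $g\mapsto g^{-1}$. Divide $s$ by a square root of this phase with the same properties, and put $s_1=1$. $\square$

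For general groups, the condition on triples is needed even when $M$ is a point. The next example uses the device of Saltman and Bogomolov of dividing by an indecomposable bivector [2, 19].

**Example 2.** Let $V=\mathbb F_2^4$, and let $P=V\times\Lambda^2V$ with the product
$$(v,\xi)(v',\xi')=\Big(v+v',\ \xi+\xi'+\sum_{i>j}v_iv'_j\,e_i\wedge e_j\Big).$$
The elements $a_i=(e_i,0)$ have order two. The commutator of elements over $v$ and $v'$ is the central element $v\wedge v'$. The central element $z=e_1\wedge e_2+e_3\wedge e_4$ has rank four as a bivector, so it is not a commutator.

Put $\Gamma=P/\langle z\rangle$, a group of order $512$. Identifying $z$ with $-1$ turns $P$ into a central extension of $\Gamma$ by $U(1)$, that is, into an equivariant gerbe over a point. Commuting elements of $\Gamma$ have commuting lifts, so conjugation-invariant sections exist.

Let $g\in\Gamma$ be the common image of $[a_1,a_2]$ and $[a_3,a_4]$. The triple $(a_1,a_2a_1a_2,g)$ is spherical, with orders $(2,2,2)$. An admissible section would satisfy $s_{a_1}=\pm a_1$ and $s_{a_2a_1a_2}=\pm a_2a_1a_2$, with equal signs. Hence $s_g=[a_1,a_2]$. In the same way, $s_g=[a_3,a_4]=-[a_1,a_2]$, a contradiction. So there is no root.

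The obstruction can be seen directly. Consider the free $\Gamma$-cover $\Sigma$ of a genus two surface with monodromies $a_1,a_2,a_3,a_4$. Its holonomy is $[a_1,a_2][a_3,a_4]=-1$, whereas all tori have holonomy $1$. So $\Sigma$ is nonzero in the homological Bogomolov multiplier, which is $H_2(\Gamma)$ modulo the classes of tori.

Nevertheless, $\Sigma$ bounds, by a construction of the kind used in [18]. Cut the base along the curves with monodromies $a_1$ and $a_3$, and along the separating curve with monodromy $g$. We get two pairs of pants, each with monodromy group $\mathbb Z_2^2$. Each component above them is a sphere with six holes, with the standard action by half-turns. Fill these spheres with balls, and glue the balls along the discs that span the holes. The result is an oriented $\Gamma$-manifold with boundary $\Sigma$.

This contradicts the oriented case of the assertion of [1] mentioned in Sec. I. It does not affect the unitary case or groups of odd order. It also answers a question of [20]: the action on $\Sigma$ extends, but only with a branching non-free set, since by [20] the other extensions require a class generated by tori.

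## VIII. INVOLUTIONS IN ARBITRARY DIMENSION

Let $\Gamma=\mathbb Z_2$, and let $H$ be an invariant closed $(n+1)$-form on $M$, with $n\ge1$. We use the model $M_\Gamma=(M\times S^L)/\mathbb Z_2$ with $L\ge n+3$.

The role of an equivariant gerbe is played by a differential character [4]. This is a homomorphism $\chi$ from the smooth $n$-cycles of $M_\Gamma$ to $U(1)$ such that $\chi(\partial c)=e^{i\int_cH}$. Its restriction to a fiber $M\subset M_\Gamma$ is the holonomy $Hol$. An equivariant map from a closed free $n$-dimensional $\Gamma$-manifold $\Sigma$ gives a map $\Sigma/\Gamma\to M_\Gamma$, and hence a phase $\mathcal H(\phi)$. Definition 2 now carries over, with dimensions $n$ and $n+1$.

Let $r$ be the projection of $M'\times\mathbb{RP}^L\subset M_\Gamma$ onto $M'\times\{pt\}$. On this subspace $r^*H=H$, so the map $z\mapsto\chi(z-r_*z)$ is trivial on boundaries. It defines a character $w(\chi)$ of the group
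$$W=H_n(M'\times\mathbb{RP}^L,\,M'\times\{pt\})\cong\bigoplus_{j\ge1}H_{n+1-2j}(M',\mathbb Z_2).\tag{8.1}$$
The isomorphism holds because, in the relevant range, the reduced cellular complex of $\mathbb{RP}^L$ is a sum of complexes $\mathbb Z\xrightarrow{2}\mathbb Z$ in degrees $2j$ and $2j-1$. The $j$-th coordinate is the slant product with the generator of $H^{2j-1}(\mathbb{RP}^L,\mathbb Z_2)$. Thus $w(\chi)$ is a collection of mod 2 classes on $M'$ of degrees $n-1,n-3,\dots$

**Proposition 5.** The holonomy of $\chi$ has a square root if and only if $w(\chi)$ is trivial.

**Proof.** 1\. Suppose that a root exists. Let $f:F\to M'$ be a map from a closed, possibly non-orientable manifold of dimension $n+1-2j$. Put $\nu=\det TF\oplus\mathbb R^{2j-1}$. The disc bundle of $\nu$ is orientable, and the involution $-1$ makes it a $\Gamma$-manifold. Map it to $M$ through $f$.

The pullback of $H$ vanishes. Hence (4.4) gives $\chi(z)=1$ for the cycle $z$ defined by the projective bundle $\mathbb P(\nu)\to M'\times\mathbb{RP}^L$. Also $\chi(r_*z)=1$, because $r_*z$ factors through $F$ and $\dim F<n$. So $w(\chi)$ is trivial on $[z]$.

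The $j$-th coordinate of $[z]$ in (8.1) is $f_*[F]$. The coordinates with smaller index vanish for dimensional reasons. By Thom's theorem [21], every mod 2 homology class has the form $f_*[F]$. The classes $[z]$ therefore generate $W$, and $w(\chi)$ is trivial.

2\. Suppose that $w(\chi)$ is trivial. Let $\bar C$ be the complex of $\Gamma$-coinvariants of the smooth singular chains of $M$. Let $q:C(M_\Gamma)\to\bar C$ be the projection. We claim that
$$\chi(z)\,e^{-i\int_cH}=1\qquad\text{whenever}\qquad\partial z=0,\quad qz=\partial c.\tag{8.2}$$
Such pairs $(z,c)$ are the $(n+1)$-cycles of the mapping cone of $q$. The left hand side of (8.2) depends only on the homology class in the cone.

The complexes $C(M\times S^L,M'\times S^L)$ and $C(M,M')$ consist of free $\mathbb Z\Gamma$-modules. The projection between them is a homology isomorphism in degrees below $L$, so its cone remains acyclic in these degrees after passing to coinvariants. Consequently, every class in the cone of $q$ in degree $n+1$ has a representative with $z$ in $M'\times\mathbb{RP}^L$ and $c$ in $M'$. For such a pair, $e^{i\int_cH}=\chi(r_*z)$. The left hand side of (8.2) is then $w(\chi)([z])=1$.

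By (8.2), the rule $\bar\chi(qz+\partial c)=\chi(z)e^{i\int_cH}$ is consistent. Extend $\bar\chi$ to all $n$-cycles of $\bar C$, using the divisibility of $U(1)$.

For a $\Gamma$-manifold $X$, take an invariant smooth triangulation with an invariant ordering of the vertices of each simplex. Let $z_X$ be the sum of one oriented top simplex from each orbit, viewed as a coinvariant chain. Then $2z_X$ is the image of the fundamental chain of $X$. The coinvariant chain groups are torsion-free, so $\partial z_X=z_{\partial X}$.

Set $\mathcal A(\phi)=\bar\chi(\phi_*z_\Sigma)$. The coinvariant chains of $\Sigma$ compute $H_*(\Sigma/\Gamma)$, where $z_\Sigma$ represents the fundamental class. Since $\phi^*H=0$, the value does not depend on the triangulation. Formula (4.4) follows from $\partial z_{\mathcal T}=z_{\partial\mathcal T}$. The identity $\bar\chi\circ q=\chi$ gives $\mathcal A^2=Hol$, and also $\mathcal A=\mathcal H$ on free manifolds. $\blacksquare$

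## IX. $3d$-INDEX

Let $\mathcal A$ be a square root of the holonomy of a $\mathbb Z_2$-equivariant gerbe, as in Corollary 1. Let $\mathcal R$ be a closed oriented 3-manifold with an orientation-reversing involution $\rho$ whose fixed points are isolated. A *fundamental domain* is a submanifold with boundary $\mathcal F$ such that $\mathcal F\cup\rho\mathcal F=\mathcal R$ and $\mathcal F\cap\rho\mathcal F=\partial\mathcal F$. Its boundary is a $\mathbb Z_2$-surface. Following [10], for equivariant $\Phi:\mathcal R\to M$ we set
$$K(\Phi)=e^{-\frac i2\int_{\mathcal F}\Phi^*H}\,\mathcal A(\Phi|_{\partial\mathcal F}).$$

**Proposition 6.** Fundamental domains exist. The index $K(\Phi)$ equals $\pm1$, does not depend on $\mathcal F$, and is invariant under equivariant homotopies.

**Proof.** Fundamental domains are the sets $\{u\ge0\}$, where $u\circ\rho=-u$ and $0$ is a regular value of $u$. To construct $u$, take a nonzero linear function near each fixed point, in coordinates where $\rho=-I$. Away from the fixed points, $u$ is a section of a real line bundle over the smooth quotient, and ordinary transversality applies. We have $K^2=1$, since $\mathcal A(\Phi|_{\partial\mathcal F})^2=e^{i\int_{\mathcal F}\Phi^*H}$.

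Now let $u_0,u_1$ be two such functions, and let $\Psi$ be an equivariant homotopy from $\Phi_0$ to $\Phi_1$. At each fixed point, the differentials of $u_0$ and $u_1$ can be joined in $\mathbb R^3\setminus\{0\}$. The same transversality argument therefore joins $u_0$ to $u_1$ by an odd function $U$ on $[0,1]\times\mathcal R$ with regular value $0$.

The set $\mathcal T=U^{-1}(0)$ is a $\mathbb Z_2$-manifold. Orient it so that $\partial\mathcal T=\partial\mathcal F_1\sqcup-\partial\mathcal F_0$. Stokes' theorem on $\{U\ge0\}$ gives
$$\int_{\mathcal T}\Psi^*H=\int_{\mathcal F_1}\Phi_1^*H-\int_{\mathcal F_0}\Phi_0^*H.$$
Formula (4.4) for $\mathcal T$ now says that the two indices agree. $\blacksquare$

**Remark.** The proof uses only the homotopic formula. In [9, 10], independence of $\mathcal F$ was obtained from the local formula.

## X. BASIC GERBE ON $U(N)$ AND THE TIME REVERSAL

Let $M=U(N)$ and $H=\frac1{12\pi}\mathrm{tr}(u^{-1}du)^3$. Let $\Theta(u)=\theta u\theta^{-1}$, where $\theta$ is anti-unitary and $\theta^2=-I$. The fixed-point set is the compact symplectic group $Sp(N)\subset U(N)$. The basic gerbe has no equivariant structure [9], so by Proposition 2 there is no reduced amplitude for $H$. A square root was nevertheless constructed in [9, 10] on hyperelliptic surfaces, meaning those whose quotient is a sphere. We determine what happens on the other surfaces.

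Consider the double cover $\{(u,z)\mid z^2=\det u\}$ of $U(N)$, with the involution $(u,z)\mapsto(\Theta u,z^{-1})$. Since $\det=1$ on $Sp(N)$, this involution fixes both points above each fixed point. The cover therefore descends to the orbit spaces. Let $\delta\in H^1(U(N)/\mathbb Z_2,\mathbb Z_2)$ be its class.

**Lemma 4.** For an equivariant map $\Psi$ from a closed three-dimensional $\mathbb Z_2$-manifold $X$ to $U(N)$,
$$\frac1{2\pi}\int_X\Psi^*H\equiv\big\langle\delta^3,\Psi_*[X/\mathbb Z_2]\big\rangle\pmod 2.\tag{10.1}$$

**Proof.** Choose a $\theta$-invariant subspace $\mathbb C^2\subset\mathbb C^N$. The pairs $(U(N),U(2))$ and $(Sp(N),Sp(2))$ are 4-connected. Working first on the fixed cells of $X$ and then on the free ones, we deform $\Psi$ equivariantly into $U(2)$.

On $U(2)$ we have $\Theta(u)=u/\det u$, so the projection $p:U(2)\to SO(3)$ is invariant. Thus $p\circ\Psi$ descends to a map $f:X/\mathbb Z_2\to SO(3)$. The form $H$ is the pullback of a volume form on $SO(3)$ with total volume $\pi$. Hence $\int_X\Psi^*H=2\pi\deg f$.

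The map $(u,z)\mapsto u/z\in SU(2)$ is invariant too. So $\delta$ is the pullback of the generator $a$ of $H^1(SO(3),\mathbb Z_2)$. Since $a^3$ generates $H^3(SO(3),\mathbb Z_2)$, we obtain (10.1). $\square$

This parity is the familiar obstruction to odd levels in the $SO(3)$ WZ model [6].

Fix a connected $\mathbb Z_2$-surface $\Sigma$ whose involution $\vartheta$ has fixed points. A *continuous square root on $\Sigma$* is a function $R$ on the equivariant maps $\Sigma\to U(N)$ that satisfies $R^2=Hol_{\mathcal G}$ and is continuous along smooth equivariant homotopies.

**Proposition 7.** A continuous square root exists on every such $\Sigma$. It can be chosen invariant under all orientation-preserving diffeomorphisms commuting with $\vartheta$ if and only if $\Sigma/\mathbb Z_2$ is a sphere.

**Proof.** 1\. Continuity is equivalent to the relation
$$R(\phi_1)=R(\phi_0)\exp\Big(\frac i2\int_{[0,1]\times\Sigma}\Psi^*H\Big)\tag{10.2}$$
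for all equivariant homotopies $\Psi$ from $\phi_0$ to $\phi_1$. Choose $R$ at one map in each homotopy class and propagate it by (10.2). This is consistent if $\int_X\Psi^*H\in4\pi\mathbb Z$ for all equivariant maps from $X=S^1\times\Sigma$.

To obtain an invariant root, we choose $R$ at one map in each class modulo homotopies and diffeomorphisms. Consistency then requires the same integrality for all equivariant mapping tori $X$.

In the first case $X/\mathbb Z_2=S^1\times\Sigma/\mathbb Z_2$. In the second, if $\Sigma/\mathbb Z_2$ is a sphere, $X/\mathbb Z_2$ is a sphere bundle over the circle. Both spaces have torsion-free $H_1$. Every mod 2 class of degree one is thus the reduction of an integral class, and so has square zero. Lemma 4 gives the required integrality.

2\. Suppose that $\Sigma/\mathbb Z_2$ has positive genus. Choose in it two simple closed curves that avoid the branch points and cross once. Sliding a curve across a branch point changes its monodromy. We may therefore make the monodromy nontrivial on the first curve and trivial on the second.

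The preimage of a regular neighborhood of the two curves is then the torus $(\mathbb R/2\pi\mathbb Z)^2$, with the involution $(k_1,k_2)\mapsto(k_1+\pi,k_2)$ and with two exchanged discs removed. We place these discs outside the annulus $A=\{0\le k_2\le\pi\}$.

Let $\sigma_3=\mathrm{diag}(1,-1)$. The map $ie^{ik_1\sigma_3}$ from the torus to $U(2)\subset U(N)$ is equivariant, because $\Theta(u)=-u$ on $iSU(2)$. Deform it equivariantly, away from $A$, so that it equals $I$ near the two discs. Extend it by $I$ to an equivariant map $\phi$ on $\Sigma$.

Let $\kappa$ increase from $0$ to $2\pi$ on $[0,\pi]$ and be constant near the ends. The Dehn twist $D(k_1,k_2)=(k_1+\kappa(k_2),k_2)$, supported in $A$, commutes with $\vartheta$. Choose a based homotopy $\gamma_t$ in $SU(2)$ from the constant loop to $e^{i\kappa\sigma_3}$. Define
$$\Psi=i\,e^{ik_1\sigma_3}\gamma_t(k_2)\quad\text{on }A,\qquad\Psi=\phi\quad\text{outside }A.$$
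This is an equivariant homotopy from $\phi$ to $\phi\circ D$.

Let $T\subset SU(2)$ be the diagonal circle. The square $(t,k_2)\mapsto\gamma_t(k_2)$ has a boundary that generates $\pi_1(T)$. It therefore projects with degree $\pm1$ onto $T\backslash SU(2)=S^2$. The variable $k_1$ runs once around the fibers of this projection, so $\int\Psi^*H=\pm2\pi$. By (10.2), every continuous square root satisfies
$$R(\phi\circ D)=-R(\phi).\qquad\blacksquare$$

**Remark.** The Brillouin torus with $k\mapsto-k$ has a sphere as its quotient. The expressions of [9, 10] for the Fu-Kane-Mele invariants [7, 8] and their Floquet analogues are therefore free of this sign anomaly.
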